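\documentclass[12pt]{article}
\usepackage{fullpage,indentfirst}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\GB}{\mathcal{B}}
\newcommand{\GP}{\mathcal{P}}
\newcommand{\Tor}{\mathcal{T}}
\newcommand{\HB}{\mathbf{H}(\mathcal{B})}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newenvironment{proof}{\par\noindent{\bf Proof:~}}{\hfill$\square$\par\medskip}

\newcounter{paragraf}[section]
\renewcommand{\theparagraf}{\thesection.\arabic{paragraf}}
\newcommand{\parag}{\par\medskip\refstepcounter{paragraf}%
{\bf\theparagraf}\hspace{0.2em}--- }

\begin{document}

\begin{center}
{\large\bf A short proof of Ressayre's theorem\\
on the orbits of Knop's action}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Consider a connected reductive group $G$ over $\CC$, its flag variety $\GB$,
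and a {\it spherical} subgroup $H$ of $G$, that is, a closed subgroup whose
set $\HB$ of orbits in $\GB$ is finite. The group $H$ need not be connected
or reductive.

F.~Knop \cite{Kn} made the Weyl group $W$ of $G$ act on $\HB$, and showed
that the elements of maximal rank form one $W$-orbit. For a symmetric
subgroup, the $W$-orbits had been described in terms of tori by
R.~Richardson and T.~Springer \cite{RS}. For $H$ contained in a Borel
subgroup, there is a combinatorial model due to J.~Gandini and G.~Pezzini
\cite{GP}. The classification of the $W$-orbits for arbitrary $H$ was obtained
by N.~Ressayre \cite{Re}, and this note gives a short proof of it.

Choose a maximal torus $T^H$ of $H$ and put $W_H=N_H(T^H)/T^H$. Given
$V\in\HB$, take $x\in V$ with $\dim(T^H.x)$ as small as possible. The identity
component of the stabilizer $T^H_x$ is a subtorus of $T^H$, and its class
under $W_H$ is the {\it type} of $V$.

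\medskip
{\bf Theorem} (Ressayre).
{\it For $V,V'\in\HB$, we have $V'\in W.V$ if and only if the types of $V$
and $V'$ are equal.}
\medskip

The only earlier proof known to me is that of \cite{Re}. It relates the type
of $V$ to its character group and, for $S$ in the type, describes the
components of the fixed point set $V^S$. It then constructs an equivariant map
from the orbits of a given type to a coset space of $W$, identifies the fibers
with the orbits of maximal rank for the centralizers of $S$ in $G$ and $H$,
and compares the two Knop actions. This reduces the theorem to the case of
maximal rank.

None of these steps is needed here, nor is the case of maximal rank. We show
directly that {\it the union of the orbits $wV$, $w\in W$, meets every
nonempty open subset of $\GB^S$}: take an $S$-fixed point in each of the two
sets and, if the points differ, bring them closer together. The tools are the
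basic properties of maximal tori and the Bruhat decomposition.

Section~\ref{sec:def} contains the definition of Knop's action.
Section~\ref{sec:type} examines the type along a projective line; its two
lemmas are adapted from \cite[Sections~3 and~5]{Re} and are proved in full.
The new argument, and the proof of the theorem, are in
Section~\ref{sec:main}. Two by-products are recorded in
Section~\ref{sec:cons}.

\section{Definitions and notation}
\label{sec:def}

\parag\label{par:tori}
We use the Zariski topology. For a linear algebraic group $\Gamma$, we write
$\Gamma^\circ$ for the identity component, $\Gamma_x$ for the stabilizer of a
point $x$, and $X^\Gamma$ for the set of $\Gamma$-fixed points lying in a
set $X$.

The maximal tori of $\Gamma$ are conjugate, and a surjective homomorphism of
connected groups maps maximal tori onto maximal tori \cite[21.3]{Hum}. It
follows that a torus acting on $\PP^1$ has at least two fixed points, and that
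a nontrivial character of a connected group is nontrivial on each maximal
torus.

\parag\label{par:lines}
Let $(s_\alpha)_{\alpha\in\Delta}$ be the simple reflections of $W$. To each
$\alpha$ correspond a variety $\GP_\alpha$ of minimal nonsolvable parabolic
subgroups and a $G$-equivariant $\PP^1$-bundle
$\phi_\alpha:\GB\to\GP_\alpha$. We call its fibers {\it $\alpha$-lines}.

Let $F=\phi_\alpha^{-1}(p)$ be an $\alpha$-line and put $K=H_p$. An element of
$H$ which sends some point of $F$ into $F$ lies in $K$. So $H_x\subset K$ for
all $x\in F$, and the $K$-orbits in $F$ are the nonempty sets $V\cap F$ with
$V\in\HB$. As they are finite in number, one of them, $O$, is open, and
$E=F\setminus O$ is finite. The group $K^\circ$ fixes $E$ pointwise and acts
nontrivially on $F\simeq\PP^1$. Hence $E$ has at most two points.

\parag\label{par:knop}
In Knop's action, $s_\alpha$ permutes the orbits which meet $F$ as follows
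(see \cite{Kn}, or \cite[Section~2]{Re}).
\begin{itemize}
\item If $E=\emptyset$, it fixes $H.O$.
\item If $E=\{e\}$ (type $U$), it exchanges $H.e$ and $H.O$.
\item If $E=\{e,e'\}$ with $e\neq e'$, it fixes $H.O$ and exchanges $H.e$ and
$H.e'$. These last two orbits may be distinct (type $T$) or equal (type $N$).
\end{itemize}
We shall use nothing about the action beyond this definition.

\parag\label{par:bruhat}
For $x,y\in\GB$, put $d(x,y)=\dim(G_x.y)$. Clearly $d(g.x,g.y)=d(x,y)$ for all
$g\in G$. We need the Bruhat decomposition in the following form
\cite[\S\S28--29]{Hum}.

The group $G_x\cap G_y$ contains a maximal torus of $G$. Let $T$ be any such
torus, and take roots and lengths with respect to $T\subset G_x$. Then $y=w.x$
for some $w\in N_G(T)/T$, and $d(x,v.x)=\ell(v)$ for all $v\in N_G(T)/T$.
If $\alpha$ is a simple root, with reflection $s$ and root subgroup
$U_\alpha\simeq\CC$, and if $F$ is the $\alpha$-line through $x$, then
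$u\mapsto us.x$ is a bijection from $U_\alpha$ onto $F\setminus\{x\}$.

\section{The type of an orbit along a line}
\label{sec:type}

\parag
For $V\in\HB$, let $\Tor(V)$ be the set of all maximal tori of the groups
$H_x$, $x\in V$. This is a single $H$-conjugacy class of tori. It carries the
same information as the type:

\begin{lemma}\label{lem:type}
The type of $V$ is the set of members of $\Tor(V)$ contained in $T^H$. In
particular it is well defined, and $V$ and $V'$ have equal types if and only
if $\Tor(V)=\Tor(V')$.
\end{lemma}

\begin{proof}
Let $r$ be the dimension of the tori in $\Tor(V)$. For $x\in V$, the torus
$(T^H_x)^\circ$ of $H_x$ has dimension at most $r$, with equality exactly when
it is maximal in $H_x$. Equality holds for some $x$, because every torus of
$H$ has a conjugate in $T^H$. So $S=(T^H_x)^\circ$ lies in $\Tor(V)$ whenever
$\dim(T^H.x)$ is minimal.

It remains to see that if $h\in H$ and $hSh^{-1}\subset T^H$, then
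$hSh^{-1}\in W_H.S$. Both $T^H$ and $h^{-1}T^Hh$ are maximal tori of the
centralizer of $S$ in $H$, so $h^{-1}T^Hh=cT^Hc^{-1}$ for some $c$ in this
centralizer. The element $hc$ normalizes $T^H$ and conjugates $S$ to
$hSh^{-1}$.
\end{proof}

\parag
The next lemma is read off from the definition in Paragraph~\ref{par:knop}.

\begin{lemma}\label{lem:line}
Let $x$ be a point of an $\alpha$-line $F$, let $V=H.x$, and let $S$ be a
maximal torus of $H_x$.
\begin{enumerate}
\item\label{a:inv} We have $\Tor(s_\alpha V)=\Tor(V)$.
\item\label{a:thin} If $F^S\neq F$, then $V\cup s_\alpha V$ contains $F^S$.
\item\label{a:thick} If $F^S=F$, then $V\cup s_\alpha V$ contains all but at
most two points of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$, $O$ and $E$ be as in Paragraph~\ref{par:lines}. Note that
$S\subset K^\circ$.

\smallskip\noindent\underline{Case 1:} $E$ has at most one point.

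Here $V\cup s_\alpha V$ contains $F$, so only Assertion~\ref{a:inv} for
$E=\{e\}$ needs a proof. A maximal torus of $K$ fixes $e$ and a second point
$z$ of $F$, which lies in $O$. This torus is maximal in both subgroups $H_e$
and $H_z$ of $K$. Hence $\Tor(H.e)=\Tor(H.O)$.

\smallskip\noindent\underline{Case 2:} $E$ has two points and $x\in O$.

The torus $S$ fixes three points of $F$, so $F^S=F$. Moreover,
$s_\alpha V=V\supset O$.

\smallskip\noindent\underline{Case 3:} $E=\{x,e\}$ with $e\neq x$.

We have $s_\alpha V=H.e$ and $H_x^\circ=K^\circ=H_e^\circ$, which gives
Assertion~\ref{a:inv}. In a coordinate on $F$ for which $E=\{0,\infty\}$, the
group $K^\circ$ acts by a nontrivial character. This character is nontrivial
on the maximal torus $S$. Hence $F^S=E\subset V\cup s_\alpha V$.
\end{proof}

\section{Knop's action and the fixed points of a torus}
\label{sec:main}

\parag
The following proposition is the heart of the proof.

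\begin{prop}\label{prop:dense}
Let $V\in\HB$ and $S\in\Tor(V)$, and let $X\subset\GB$ be the union of the
orbits $wV$, $w\in W$. Then $X$ meets every nonempty open subset $\Omega$ of
$\GB^S$.
\end{prop}

\begin{proof}
The set $X^S$ contains $V^S$, so it is not empty. Choose
$(x,y)\in X^S\times\Omega$ with $d(x,y)$ minimal. We suppose that $x\neq y$
and construct a closer pair.

The maximal tori of $G_x\cap G_y$ are maximal in $G$; let $T$ be one which
contains $S$. With the notation of Paragraph~\ref{par:bruhat}, we have $y=w.x$
with $w\neq1$. Choose a simple root $\alpha$ whose reflection $s$ satisfies
$\ell(sw)<\ell(w)$. Let $F$ be the $\alpha$-line through $x$, and put
$x'=s.x$. This point is fixed by $T$, so $x'\in F^S$, and
$$
d(x',y)=d(x,sw.x)=\ell(sw)<\ell(w)=d(x,y).
$$

By Assertion~\ref{a:inv} of Lemma~\ref{lem:line}, $\Tor(H.x)=\Tor(V)$. So the
torus $S\subset H_x$ is maximal in $H_x$, for reasons of dimension, and that
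lemma applies to $x$, $F$ and $S$. Note that $X$ contains
$H.x\cup s_\alpha(H.x)$.

\smallskip\noindent\underline{Case 1:} $F^S\neq F$.

By Assertion~\ref{a:thin}, $x'\in X^S$. So $(x',y)$ is a closer pair.

\smallskip\noindent\underline{Case 2:} $F^S=F$.

We move both points by $U_\alpha$. For $t\in S$ and $u\in U_\alpha$, we have
$tut^{-1}\in U_\alpha$ and $tut^{-1}.x'=t.(u.x')=u.x'$, whence $tut^{-1}=u$.
Therefore $U_\alpha$ preserves $\GB^S$. The set of $u\in U_\alpha\simeq\CC$
with $u.y\in\Omega$ is then open and contains the identity, so its complement
is finite. By Assertion~\ref{a:thick}, $u.x'\in X^S$ for all but at most two
values of $u$. Thus $(u.x',u.y)\in X^S\times\Omega$ for some $u$. Since
$d(u.x',u.y)=d(x',y)$, this is a closer pair.

\smallskip
Both cases contradict minimality. Hence $x=y$, and this point lies in
$X\cap\Omega$.
\end{proof}

\parag\label{par:proof}
{\bf Proof of the theorem.}
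By Lemma~\ref{lem:type}, we must show that $V'\in W.V$ if and only if
$\Tor(V)=\Tor(V')$. The direct implication follows from Assertion~\ref{a:inv}
of Lemma~\ref{lem:line}.

Conversely, let $S\in\Tor(V)=\Tor(V')$, and let $C$ be an irreducible
component of $\GB^S$. Since $\HB$ is finite, some orbit $V_C$ meets $C$ in a
dense subset. This subset is locally closed, hence open in $C$. Removing from
it the other components of $\GB^S$, we get a nonempty open subset $\Omega_C$
of $\GB^S$ contained in $V_C$. Proposition~\ref{prop:dense}, applied to $V$
and to $V'$, shows that $V_C$ belongs to both $W.V$ and $W.V'$. Hence
$W.V=W.V'$.
\hfill$\square$

\section{Two consequences of the proof}
\label{sec:cons}

\parag
The tori which occur in a type can be recognized at the general points of
their fixed point sets. This can also be deduced from the results of
\cite{Re}.

\begin{coro}
Let $S$ be a torus of $H$. If $S$ is a maximal torus of $H_x$ for one point
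$x\in\GB^S$, then the same holds for all points in a dense open subset of
$\GB^S$.
\end{coro}

\begin{proof}
Apply Paragraph~\ref{par:proof} to $V=H.x$. The union of the sets $\Omega_C$
is open and dense in $\GB^S$, and each of its points $y$ satisfies
$H.y\in W.V$. So the maximal tori of $H_y$ have the dimension of $S$.
\end{proof}

\parag
We never used Knop's theorem that the involutions of Paragraph~\ref{par:knop}
satisfy the braid relations, and we used no property of $\CC$ other than being
algebraically closed. So the theorem holds over every algebraically closed
field, including those of characteristic $2$, provided that $W$ is replaced by
the group of permutations of $\HB$ which these involutions generate.

\end{document}
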